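\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal I}
\newcommand{\muh}{\widehat\mu}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lcap}{cap}
\DeclareMathOperator{\SCap}{Cap}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[The Ginibre ensemble constrained on an arbitrary set]{The constrained optimization problem for the Ginibre ensemble on an arbitrary set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Ginibre ensemble, conditioned to place a given proportion of its eigenvalues in an arbitrary set of positive area, has a limiting spectral distribution. We extend the structure theorem of Armstrong, Serfaty and Zeitouni to this generality. The singular part of the limit is comparable to harmonic measure, and we find necessary and sufficient conditions for the support to have a gap, to contract and to expand. On $C^{1,1}$ boundaries we improve the regularity of the singular density from $L^2$ to the optimal class $C^{0,1/2}$.
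\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $z_1,\dots,z_N$ be the eigenvalues of a matrix from the \emph{Ginibre ensemble}, whose entries are independent centered complex Gaussians of variance $1/N$. By the circular law~\cite{G},
\[
\mu_N:=\frac1N\sum_{i=1}^N\delta_{z_i}\rightharpoonup\mu_0,\qquad d\mu_0:=\frac1\pi\ind_D\,dx,
\]
where $D$ is the open unit disk. Departures from this limit are governed by the large deviations principle of Hiai and Petz~\cite{HP} on the space $\mathcal P(\C)$ of probability measures. It has speed $N^2$ and the strictly convex good rate function $\I-\I[\mu_0]$, where
\[
\I[\mu]:=-\iint\log|x-y|\,d\mu(x)\,d\mu(y)+\int|x|^2\,d\mu(x).
\]
To see where the eigenvalues go when too many of them are forced into a region, one is therefore led to minimize $\I$ under a mass constraint. For Hermitian matrices and a half-line, this was done explicitly by Majumdar, Nadal, Scardicchio and Vivo~\cite{MNSV}.

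In the plane, the basic result is due to Armstrong, Serfaty and Zeitouni~\cite[Theorem~1]{ASZ}. They take an open set $U$ with $\partial U$ locally $C^{1,1}$ and $\partial(U\cap D)$ locally Lipschitz, and impose $\mu(\overline U)\geq p>\mu_0(U)$. The minimizer is then $\pi^{-1}\ind_V\,dx+g\,d\mathcal H^1|_{\partial U}$ with $g\in L^2(\partial U)$. They also describe its support: $\supp g$ contains $\partial U\cap D$, a gap separates $V\setminus U$ from $\partial U$, and the support contracts outside $U$ and expands inside $U$.

Subsequent work has concerned special geometries. When $p=1$ and the boundary of the hole lies in $\overline D$, the minimizer is given by balayage, see Adhikari and Reddy~\cite{AR} and Charlier~\cite{Ch}. In~\cite{AR} the hole may be any open subset of $D$, but both papers need a boundary hypothesis to obtain the asymptotics of the probability. Centered disks are treated in~\cite{ATW} and constraints on a curve in~\cite{Ka}. For a half-space and $p=1$, Frank, Ivanisvili and Torres-Latorre~\cite{FIT} prove the decomposition in every dimension, with $g\in L^\infty$, and in the plane this minimizer has recently been computed~\cite{H1,H2}.

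In this paper we allow every $p$ and make no regularity assumption on the set. The natural language is that of thin sets. Let $b(E)$ be the set of points at which $E\subseteq\C$ is not thin, and call $K$ a \emph{base} if $K=b(K)$. Every set $b(E)$ is a base. For a nonempty base $K$, we minimize $\I$ over
\[
\mathcal C:=\{\mu\in\mathcal P(\C):\mu(K)\geq p\}.
\]
This covers the constraint $\mu(F)\geq p$ for every nonpolar closed set $F$. Indeed, $K=b(F)$ differs from $F$ by a polar set, which measures of finite energy do not charge. If $U$ is open with locally Lipschitz boundary, then $\overline U$ is itself a base. Bases which are not closed will be needed in Theorem~\ref{T3}.

Two quantities attached to $K$ enter the statement. Let $X$ be a planar Brownian motion. For an open disk $B$, put $T_B:=\inf\{t>0:X_t\notin B\setminus K\}$ and
\[
\omega_B(E):=\frac1\pi\int_{B\setminus K}\P_y\big[X_{T_B}\in E\cap B\big]\,dy .
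\]
This is the harmonic measure of $B\setminus K$, restricted to $B$ and integrated over the pole. Next, with $\lcap$ denoting logarithmic capacity, put
\[
\Theta(x,r):=r^2\log\frac1{\lcap(K\cap B_r(x))}\in(0,\infty],\qquad 0<r<1.
\]

\begin{thm}\label{T1}
Let $K$ be a nonempty base and $\mu_0(K)<p\leq1$. Then $\I$ has a unique minimizer $\muh$ on $\mathcal C$. There are compact sets $Z\subseteq\overline D\setminus K$ and $A\supseteq\overline D$ such that
\begin{equation}\label{e.dec}
d\muh=\frac1\pi\ind_V\,dx+d\muh_S,\qquad V=(A\cap K)\cup Z,
\end{equation}
where $\muh_S$ is carried by a subset of $K\cap\partial K$ of $\sigma$-finite length, and the following hold.
\begin{enumerate}
\item[(i)] \emph{Singular part.} For every open disk $B\supseteq A$ there is $c>0$ such that
\begin{equation}\label{e.two}
c\,\dist(x,\C\setminus A)^2\,d\omega_B\leq d\muh_S\leq\ind_A\,d\omega_B .
\end{equation}
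Moreover, $\partial K\cap\inte A\subseteq\supp\muh_S\subseteq\partial K\cap A$.
\item[(ii)] \emph{Gap.} The set $Z$ contains no point $x$ at which
\begin{equation}\label{e.star}
\liminf_{r\to0}\Theta(x,r)=0 .
\end{equation}
Conversely, if \eqref{e.star} fails at $x\in\partial K\cap D$, then $x\in\supp(\muh|_Z)$ for all $p$ close enough to $\mu_0(K)$.
\item[(iii)] \emph{Contraction.} Either $Z\subseteq D$, or else $\partial D\subseteq Z$ and $\supp\muh\subseteq\overline D$. The second alternative occurs for some $p$ if and only if, with the convention $\dist(\varnothing,D)=\infty$,
\begin{equation}\label{e.screen}
K\cap D\neq\varnothing,\qquad\dist(K\setminus D,D)>0\qquad\text{and}\qquad\liminf_{r\to0}\,\inf_{|x|=1}\Theta(x,r)>0 .
\end{equation}
\item[(iv)] \emph{Expansion.} If $\partial D\not\subseteq K$, then $\overline D\subseteq\inte A$. If $\partial D\subseteq K$, then $A=\overline D$.
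\item[(v)] \emph{Monotonicity.} The set $A$ and the measure $\muh_S$ are nondecreasing in $p$, and $Z$ is nonincreasing.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) decide when there is a gap. Namely, $Z\cap\overline K=\varnothing$ for every $p$ exactly when \eqref{e.star} holds on $\partial K\cap D$ and, in case $\overline K$ meets $\partial D$, \eqref{e.screen} fails. Condition \eqref{e.star} is much weaker than regularity in the sense of Wiener. Even for smooth sets, (i) and (iv) say more than was known: unless $K$ contains the unit circle, all of $K\cap B_{1+\ep}$ is filled and all of $\partial K\cap B_{1+\ep}$ lies in $\supp\muh_S$, for some $\ep>0$. The exceptional cases in (iii) and (iv) also occur for smooth sets. They have to be excluded from the strict contraction and expansion asserted in~\cite{ASZ}, as we show in Section~\ref{s.ex}.

Our second result concerns the singular density.

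\begin{thm}\label{T2}
In Theorem~\ref{T1}, let $K=\overline U$, where $U$ is open and is locally the subgraph of a Lipschitz function.
\begin{enumerate}
\item[(a)] We have $d\muh_S=g\,d\mathcal H^1|_{\partial U}$ with $g\in L^2(\partial U)$.
\item[(b)] Let $\partial U$ be locally $C^{1,\alpha}$, with $0<\alpha\leq1$. If $\alpha\neq\frac12$, then $g\in C^{0,\min\{\alpha,1/2\}}(\partial U)$. If $\alpha=\frac12$, then $g$ has modulus of continuity $O(r^{1/2}\log(1/r))$.
\end{enumerate}
\end{thm}

None of the exponents $2$, $\alpha$ and $\frac12$ can be increased. We do not address whether the logarithm is necessary. Once \eqref{e.dec} is known, the potential of $\muh_S$ solves a thin obstacle problem on $\partial U$, and the exponent in (b) is the one found for such problems by Guillen~\cite{Gu} and by R\"uland and Shi~\cite{RS}. We give a direct proof, which starts from a version of the square-root formula of Deift, Kriecherbauer and McLaughlin~\cite{DKM}.

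Finally, we show that Theorem~\ref{T1} describes the conditioned ensemble whenever the conditioning makes sense. This does not follow directly from~\cite{HP}, whose upper and lower bounds need not match on the events considered. Let $U^1$ denote the set of Lebesgue density points of $U$.

\begin{thm}\label{T3}
Let $U\subseteq\C$ be any measurable set of positive area, and let $0<p\leq1$. Let $\muh$ be the minimizer for $K=b(U^1)$, which is $\mu_0$ if $p\leq\mu_0(K)$. Then
\[
\lim_{N\to\infty}\frac1{N^2}\log\P\big[\mu_N(U)\geq p\big]=\I[\mu_0]-\I[\muh].
\]
For every weak neighborhood $\mathcal N$ of $\muh$ there is $c>0$ such that $\P[\mu_N\notin\mathcal N\mid\mu_N(U)\geq p]\leq e^{-cN^2}$ for all large $N$.
\end{thm}

From~\cite{ASZ} we take the obstacle problem and the idea of comparing its solution with the potential of $\mu_0$. Free boundary regularity and Hopf's lemma, which drive the proof there, are not available for rough sets. We replace them by Kato's inequality for measures, using Brownian exit times and dilations of the unconstrained solution as barriers. The converse in (ii) comes from an iteration of De Giorgi type.

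\section{The proofs}

\subsection{Reduction to an obstacle problem}

We use the following classical facts, see \cite[Part~1, Chapter~XI]{Do} and \cite[Chapter~6]{AH}. A base $K$ is a finely closed Borel set, and its intersection with a finely open set is either empty or nonpolar. A set which is thin at $x$ has Lebesgue density zero at $x$. In particular, an inequality between finely continuous functions which holds a.e.\ in an open set holds everywhere in it. For open $O$, let
\[
\SCap(O):=\inf\big\{\|\phi\|^2_{H^1(\R^2)}:\phi\geq\ind_O\text{ a.e.}\big\}.
\]
A base is \emph{quasi-closed}: there are open sets $O$, with $\SCap(O)$ arbitrarily small, for which $K\setminus O$ is closed. The precise representative of an $H^1$ function is finely continuous, and has Lebesgue points, quasi-everywhere (q.e.), that is, outside a polar set.

Call $f$ \emph{admissible} if it is locally a difference of superharmonic functions and the measure $\Delta f$ charges no polar set. For such $f$, Brezis and Ponce~\cite[Theorem~1.1]{BP} proved that $\Delta f^+\geq\ind_{\{f\geq0\}}\Delta f$. Applied to $-f$, with $f^+=f+(-f)^+$, this gives the first two statements below. The third is due to Ambrosio, Ponce and Rodiac~\cite{APR}.
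\begin{enumerate}
\item[(K1)] If the restriction of $\Delta f$ to $\{f>0\}$ is nonnegative, then $f^+$ agrees a.e.\ with a subharmonic function.
\item[(K2)] If $f\geq0$, then the restriction of $\Delta f$ to $\{f=0\}$ is nonnegative.
\item[(K3)] The absolutely continuous part of $\Delta f$ vanishes a.e.\ on each level set of $f$.
\end{enumerate}

The use of quasi-closedness in the first lemma goes back to Fuglede, see~\cite{Fu}.

\begin{lem}\label{l.usc}
We have $\|\mu\|_{H^{-1}}^2\leq C\,\I[\mu]$ for all $\mu\in\mathcal P(\C)$. The map $\mu\mapsto\mu(K)$ is upper semicontinuous on each sublevel set of $\I$.
\end{lem}

\begin{proof}
The functional $\I[\mu]$ is the energy of $\mu$ for the kernel
\[
-\log|x-y|+\tfrac12(|x|^2+|y|^2)\geq-\log|x-y|+\tfrac14|x-y|^2\geq c\big(1+\log^+|x-y|^{-1}\big),
\]
which dominates a multiple of the kernel of $(1-\Delta)^{-1}$. This proves the first claim, and hence $\mu(O)^2\leq C\,\I[\mu]\SCap(O)$ for open $O$. So on a sublevel set, $\mu(K)$ is a uniform limit of functions $\mu(K\setminus O)$ with $K\setminus O$ closed.
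\end{proof}

Since $K$ is nonpolar and $\I$ is strictly convex with compact sublevel sets, $\muh$ exists and is unique. Until Section~\ref{s.T3} we assume that $p>\mu_0(K)$. We write $H^\mu(x):=-\int\log|x-y|\,d\mu(y)$.

\begin{lem}\label{l.EL}
Let $\mu\in\mathcal P(\C)$ with $\I[\mu]<\infty$. Then $\mu=\muh$ if and only if $\mu(K)=p$ and there are $a\in\R$ and $\tau>0$ such that $u:=H^\mu+\frac12|x|^2-a$ satisfies
\begin{equation}\label{e.EL}
u\geq-\tau\ind_{\C\setminus K}\quad\text{everywhere, with equality $\mu$-a.e.}
\end{equation}
One can take $\tau=-\min u$.
\end{lem}

\begin{proof}
If \eqref{e.EL} holds with $\tau\geq0$, then by convexity every $\nu$ with $\I[\nu]<\infty$ satisfies
\begin{equation}\label{e.conv}
\I[\nu]-\I[\mu]\geq2\int u\,d(\nu-\mu)\geq2\tau\big(\nu(K)-\mu(K)\big).
\end{equation}
This proves sufficiency.

Conversely, $W:=H^{\muh}+\frac12|x|^2$ is lower semicontinuous and finely continuous. It tends to infinity at infinity because $\muh$ has a finite second moment. Let $a:=\inf_KW$ and $\tau:=a-\min W$. For $\ep>0$, the sets $K\cap\{W<a+\ep\}$ and $\{W<a-\tau+\ep\}$ are nonpolar, so they carry compactly supported probability measures $\nu_1$ and $\nu_2$ of finite energy. We differentiate $\I$ along the segment from $\muh$ to $p\nu_1+(1-p)\nu_2$ and let $\ep\to0$, to find $\int u\,d\muh\leq-\tau(1-p)$. But $u\geq-\tau\ind_{\C\setminus K}$ and $\muh(K)\geq p$. Hence \eqref{e.EL} holds and $\tau(\muh(K)-p)=0$. Finally, $\tau=0$ would give $\muh=\mu_0\notin\mathcal C$ by \eqref{e.conv}.
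\end{proof}

From now on, $u$ and $\tau=-\min u$ are those of $\muh$. We set
\[
v:=u+\tau\geq0,\qquad A:=\{u\leq0\},\qquad Z:=\{v=0\}.
\]
Both sets are compact, $Z\cap K=\varnothing$, and $\muh$ is carried by $V=(A\cap K)\cup Z$. The function $u$ is admissible and
\[
\Delta u=2-2\pi\muh .
\]
It is constant on $A\cap K$ and on $Z$, so by (K3) the absolutely continuous part of $\muh$ is $\pi^{-1}\ind_V\,dx$. By (K2) applied to $v$, there is no singular part on $Z$. This proves \eqref{e.dec}, with $\muh_S$ singular and carried by $A\cap K$.

The measure $\mu_0$ satisfies \eqref{e.EL} with $\tau=0$ and with the function $u_0$ which vanishes on $\overline D$ and equals $\frac12(|x|^2-1)-\log|x|$ elsewhere.

\begin{lem}\label{l.comp}
Let $(\mu,u,\tau)$ and $(\mu',u',\tau')$ be two triples, each coming from a constrained minimizer for $K$ or equal to $(\mu_0,u_0,0)$. If $\tau\leq\tau'$, then $u'\leq u$ and $u+\tau\leq u'+\tau'$. In particular, for $\muh$ we have
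\begin{equation}\label{e.sand}
u\leq u_0\leq v\qquad\text{and}\qquad Z\subseteq\overline D\subseteq A.
\end{equation}
\end{lem}

\begin{proof}
The function $f=u'-u$ is bounded near infinity, and $\Delta f=2\pi(\mu-\mu')$. By \eqref{e.EL}, $f\leq0$ holds $\mu'$-a.e. By (K1), $f^+$ is subharmonic, hence constant by Liouville's theorem. If the constant were positive, $f$ would equal it q.e., and thus $\mu'$-a.e. So $f\leq0$. The same argument applies to $(u+\tau)-(u'+\tau')$, which is nonpositive $\mu$-a.e.
\end{proof}

We next introduce the exit time barriers. Let $B$ be an open disk of radius $r$. Since $K$ is a base, almost surely $T_B=0$ if $X_0\in K$, $T_B>0$ if $X_0\in B\setminus K$, and $X_{T_B}\in K\cup\partial B$. Thus $\omega_B$ is carried by $K\cap\partial K$, and it charges no polar set. For bounded Borel $f\geq0$, let
\[
G_Bf(x):=\E_x\int_0^{T_B}f(X_t)\,dt,\qquad h_B:=G_B1 .
\]
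The function $G_Bf$ is the Green potential in $B$ of $f\,dx$ minus that of its balayage onto $K$ \cite[Chapter~VI]{BG}. It is therefore admissible and finely continuous. It vanishes on $K$, tends to zero at $\partial B$, and its Laplacian restricted to $B\setminus K$ is $-2f$. For $f=1$ we have
\begin{equation}\label{e.h}
\Delta h_B=2\pi\omega_B-2\ind_{B\setminus K}\ \text{ in }B,\qquad0<h_B\leq\tfrac12r^2\ \text{ on }B\setminus K.
\end{equation}

\begin{lem}\label{l.harm}
Let $B'=B_r(z)\subseteq A\subseteq B$, where $B$ is an open disk of radius $R$. Then
\[
\min\{1,2\tau r^{-2}\}\,\omega_{B'}\leq\muh_S\leq\omega_B,\qquad\text{and}\qquad\omega_B\leq5R^2r^{-2}\,\omega_{B'}\ \text{ on }B_{r/2}(z).
\]
\end{lem}

\begin{proof}
Let $f=-u-h_B$. Then $\{f>0\}\subseteq A\setminus K$, and on this set $\Delta f=2\pi\muh$. By (K1), $f^+$ is subharmonic with compact support in $B$, so it vanishes. Thus $u+h_B\geq0$, with equality on $A\cap K$. On that set $\Delta(u+h_B)=2\pi(\omega_B-\muh_S)$, and (K2) gives $\muh_S\leq\omega_B$.

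Now let $c=\min\{1,2\tau r^{-2}\}$ and $f=u+ch_{B'}$ in $B'$. Then $f=0$ on $K$, and $f\leq0$ on $Z$ by \eqref{e.h}. Off $K\cup Z$ we have $\Delta f=2-2c\geq0$. Hence $f^+$ is subharmonic. It is at most $h_{B'}$, so it vanishes. Applying (K2) to $-f$ on $K\cap B'$ gives $\muh_S\geq c\,\omega_{B'}$.

Finally, for $x\in B_{r/2}(z)$, optional stopping gives
\[
\tfrac14r^2\,\P_x[X_{T_{B'}}\in\partial B']\leq\E_x|X_{T_{B'}}-x|^2=2h_{B'}(x).
\]
By the strong Markov property,
\[
h_B(x)\leq h_{B'}(x)+\tfrac12R^2\,\P_x[X_{T_{B'}}\in\partial B']\leq5R^2r^{-2}h_{B'}(x).
\]
Both ends vanish on $K$, so (K2) yields the last claim.
\end{proof}

The last lemma contains the two estimates behind the gap criterion.

\begin{lem}\label{l.gap}
\emph{(a)} If $x\in Z$, then $\Theta(x,r)\geq\frac12\tau\log2$ for all $r\leq\frac13$.

\emph{(b)} Suppose that $B_{2r_1}(x)\subseteq D$ and $\Theta(x,r)\geq\kappa>0$ for all $r\leq r_1$. There are $r_0,\tau_0>0$, depending only on $\kappa$ and $r_1$, such that $\tau\leq\tau_0$ implies
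\[
\int_{B_r(x)}v\leq r^4\qquad\text{and}\qquad|Z\cap B_r(x)|>0\qquad\text{for all }r\leq r_0.
\]
\end{lem}

\begin{proof}
We take $x$ as the origin. The Green function of $B_{2r}$ is $\Gamma(y,z)=\log\frac{|4r^2-y\bar z|}{2r|y-z|}$. For $z\in B_r$ it satisfies
\begin{equation}\label{e.green}
\Gamma(0,z)\geq\log2,\qquad\Gamma(y,z)\leq\log\frac{3r}{|y-z|}\ \ (y\in B_{2r}),\qquad\Gamma(y,z)\geq\log\frac r{|y-z|}\ \ (y\in B_r).
\end{equation}
We write $\Gamma\nu$ for the Green potential of $\nu$. The function $s(y):=v(y)+\frac12(4r^2-|y|^2)$ is nonnegative in $B_{2r}$, and $-\Delta s=2\pi\muh$.

(a) Let $F\subseteq K\cap B_r$ be compact and nonpolar, with equilibrium measure $\nu_F$. By Frostman's theorem and \eqref{e.green}, $\Gamma\nu_F\leq\lambda:=\log(3r/\lcap F)$. Since $s\geq\tau$ on $F$, (K1) and the maximum principle give $s\geq\tau\lambda^{-1}\Gamma\nu_F$ in $B_{2r}$. At the center this yields $2r^2\geq\tau\lambda^{-1}\log2$. We conclude by taking the supremum over $F$.

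(b) Let $\nu:=\muh|_K$, so that $\Delta v=2\ind_{\{v>0\}}-2\pi\nu$ by \eqref{e.dec}. We first bound $\nu(B_r)$ for $r\leq r_1$. Since $v\leq\tau$ in $D$, the Riesz decomposition gives $\Gamma(\nu|_{B_r})\leq s\leq\tau+2r^2$. Integrating against $\nu|_{B_r}$ and using \eqref{e.green}, we get
\[
\nu(B_r)^2\log\frac r{\lcap(K\cap B_r)}\leq(\tau+2r^2)\,\nu(B_r).
\]
When $r^2\log(1/r)\leq\kappa/2$, it follows that $\nu(B_r)\leq2\kappa^{-1}(\tau+2r^2)r^2$. Given $\delta>0$, we can therefore choose first $r_0$ and then $\tau_0$ so that $\nu(B_r)\leq\delta r^2$ for all $r\leq r_0$, and so that
\begin{equation}\label{e.it}
\int_{B_r}v\leq\delta r^4
\end{equation}
holds for $r=r_0$.

We claim that, for a small absolute constant $\delta\leq\frac1{16}$, \eqref{e.it} passes from $r$ to $r/2$. Replacing $v$ by $r^{-2}v(r\,\cdot)$, we may assume that $r=1$. Testing the equation with a cutoff function gives
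\[
|\{v>0\}\cap B_{1/2}|\leq C\int_{B_1}v+C\nu(B_1)\leq C\delta .
\]
Let $P$ be the Green potential of $\nu$ in $B_1$, so that $\|P\|_{L^2}\leq C\delta$. The function $v-P$ is subharmonic and at most $v$, hence at most $C\delta$ in $B_{1/2}$. Thus $\|v\|_{L^2(B_{1/2})}\leq C\delta$. By Cauchy--Schwarz, $\int_{B_{1/2}}v\leq C\delta^{3/2}\leq\delta/16$, which is the claim. For small $\delta$, the last display also shows that $Z$ fills at least half of $B_{r/2}$. Both statements thus hold for every $r=2^{-j}r_0$, and (b) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}

We have already obtained \eqref{e.dec} and the inclusions for $A$ and $Z$.

\emph{The singular part.} Lemma~\ref{l.harm}, used for each $z\in\inte A$ with $r=\dist(z,\C\setminus A)$, gives \eqref{e.two}. The statement on supports follows from the fact that, for any disk $B$,
\begin{equation}\label{e.supp}
B\cap\supp\omega_B=B\cap\partial K .
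\end{equation}
To check the nontrivial inclusion, suppose that $\omega_B$ vanishes on a disk in $B$ centered on $\partial K$. There $h_B$ is superharmonic and nonnegative, and it has a zero. So it vanishes identically, contrary to \eqref{e.h}.

Since $K$ is quasi-closed, it is the union of a polar set and of countably many closed sets $F_n$. A path starting in $B\setminus K$ with $X_{T_B}\in F_n$ first leaves the open set $B\setminus F_n$ at time $T_B$. So $\omega_B|_{F_n}$ vanishes on every set which is null for the harmonic measures of all components of $B\setminus F_n$. By Wolff's theorem~\cite{W}, the harmonic measure of any planar domain with nonpolar complement is carried by a set of $\sigma$-finite length. The same is then true of $\omega_B$, and of $\muh_S$.

\smallskip
\emph{Monotonicity.} Consider two values $p,p'$ with $\tau\leq\tau'$. Lemma~\ref{l.comp} gives $A\subseteq A'$ and $Z'\subseteq Z$. The function $u-u'\geq0$ vanishes on $A\cap K$, so (K2) gives $\muh|_K\leq\muh'|_K$. In particular $\muh_S\leq\muh_S'$ and $p\leq p'$. By symmetry, $p<p'$ forces $\tau<\tau'$, and (v) follows.

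\smallskip
\emph{The gap.} The first claim in (ii) follows from Lemma~\ref{l.gap}(a). Lemma~\ref{l.harm} with $B'=D$ gives
\[
\min\{1,2\tau\}\,\omega_D(D)\leq\muh_S(\C)\leq p-\mu_0(K).
\]
If $K$ meets $D$, then so does $\partial K$, because $\mu_0(K)<1$. In that case $\omega_D(D)>0$ by \eqref{e.supp}, so
\begin{equation}\label{e.tau}
K\cap D\neq\varnothing\quad\text{implies}\quad\tau\to0\ \text{ as }\ p\downarrow\mu_0(K).
\end{equation}
The converse in (ii) now follows from Lemma~\ref{l.gap}(b).

\smallskip
For the remaining parts we use the barriers $\phi_\rho(x):=\rho^2u_0(x/\rho)$. They are nonnegative, vanish exactly on $\overline B_\rho$, and satisfy $\Delta\phi_\rho=2\ind_{\{\phi_\rho>0\}}$. As $\rho\to1$, they converge to $u_0$ uniformly on the annulus $\Sigma:=\{2\leq|x|\leq3\}$.

\smallskip
\emph{Expansion.} The function $w:=u_0-u$ is upper semicontinuous. It satisfies $0\leq w\leq\tau$ and $\Delta w=2\pi(\muh-\mu_0)$. If $\partial D\subseteq K$, then $w=0$ on $\partial D$. Being bounded and subharmonic outside $\overline D$, it vanishes there, and $A=\overline D$.

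Suppose instead that there is $x\in\partial D\setminus K$. We claim that $w(x)>0$. This is clear if $x\in Z$. Otherwise, take a disk $B\ni x$ disjoint from $Z$. On $B\setminus K$ we have $\Delta w=-2\ind_D$, so (K1) applied to $G_B\ind_D-w$ gives $w\geq G_B\ind_D$ in $B$. Starting from $x$, we have $T_B>0$, and $X$ enters the open set $D$ immediately. Hence $G_B\ind_D(x)>0$, as claimed.

By fine continuity, $\{w>0\}$ has density one at $x$. So it meets $\Omega:=\{|y|>s\}$ in positive area for some $s\in(1,2)$. Let $\ep:=u_0(s)>0$. On $A\cap\Omega$ we have $w\geq u_0>\ep$, so $\Delta w$ vanishes on $\Omega\cap\{w<\ep\}$. By (K1), $\min\{w,\ep\}$ is superharmonic in $\Omega$. It is nonnegative and not identically zero, so it has a positive lower bound on $\Sigma$. Consequently $u\leq\phi_\rho$ on $\Sigma$ for some $\rho>1$. On $\{u>\phi_\rho\}\subseteq\C\setminus A$ we have $\Delta u=2\geq\Delta\phi_\rho$. By (K1) and the maximum principle, $u\leq\phi_\rho$ in $B_3$. Thus $\overline B_\rho\subseteq A$, which proves (iv).

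\smallskip
\emph{Contraction.} The function $v-u_0\geq0$ is superharmonic outside $\overline D$. If it is positive there, then $v\geq\phi_\rho$ on $\Sigma$ for some $\rho<1$. On $\{\phi_\rho>v\}$ we have $\Delta\phi_\rho=2\geq\Delta v$. So $v\geq\phi_\rho$ in $B_3$, and $Z\subseteq\overline B_\rho\subseteq D$.

Otherwise, $v=u_0$ outside $\overline D$. Then $\supp\muh\subseteq\overline D$, and $\partial D\subseteq Z$ by lower semicontinuity. In this case \eqref{e.screen} holds. Indeed, $K$ meets $D$ because $\muh(K)>0$ and $K\cap\partial D=\varnothing$. The second condition holds because $u_0=v\geq\tau$ on $K\setminus D$, and the third follows from Lemma~\ref{l.gap}(a).

Conversely, assume \eqref{e.screen}. Then $K':=\frac12(K\cap D)$ is a nonempty base. Consider the problem for $K'$, with $p'$ close to $\mu_0(K')$, and mark its objects with primes. By \eqref{e.tau} and Lemma~\ref{l.gap}(b), we have $\int_{B_r(x)}v'\leq r^4$ whenever $|x|=\frac12$ and $r\leq r_0$. Outside $\overline B_{1/2}$, the bounded function $\psi:=v'-u_0\geq0$ satisfies $\Delta\psi=2(\ind_D-\ind_{Z'})\geq0$. The mean value inequality gives $\psi(y)\leq C(|y|-\frac12)^2$ there. By the maximum principle and lower semicontinuity, $\psi=0$ outside $B_{1/2}$.

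Let $\mu$ be four times the image of $\muh'|_{\overline B_{1/2}}$ under $x\mapsto2x$. Then $2\pi(\mu_0-\mu)$ is the Laplacian of the compactly supported function $4\psi(\cdot/2)$. So $\mu$ is a probability measure and $H^\mu=H^{\mu_0}+4\psi(\cdot/2)$. We may assume that $4\tau'\leq\inf_{K\setminus D}u_0$. Then $u_0+4\psi(\cdot/2)-4\tau'$ satisfies \eqref{e.EL} for $\mu$ and $K$, with $\tau=4\tau'$. By Lemma~\ref{l.EL}, $\mu$ is the minimizer for $p=4p'>\mu_0(K)$, and its set $Z$ contains $\partial D$. This completes the proof. \qed

\begin{rem}
Away from $\partial K$, either $u$ or $v$ is a nonnegative solution of $\Delta f=2\ind_{\{f>0\}}$, and the free boundary of such a solution has zero area~\cite{C}. So if $|\partial K|=0$, then $V$ may be replaced by its interior in \eqref{e.dec}, as in~\cite{ASZ}.
\end{rem}

\begin{rem}
Theorem~\ref{T1} also holds in $\R^n$, $n\geq3$, for the kernel $|x|^{2-n}/(n-2)$. One replaces $\pi$ by $|D|$, $\sigma$-finite length by zero volume, and $\Theta$ by $r^n/\lcap(K\cap B_r(x))$, with Newtonian capacity. Then $\Delta u=n(1-|D|\muh)$ and $h_B=\frac n2\E_xT_B$. Apart from constants, two points of the proof change.

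First, Liouville's theorem is replaced by the fact that a subharmonic function on $\R^n$ of the form $c+O(|x|^{1-n})$ at infinity is constant. This also replaces the exterior maximum principle for $w$ and $\psi$, once they are extended by zero inside the ball. Second, in Lemma~\ref{l.gap} one uses $\Gamma\leq C|y-z|^{2-n}$, together with the reverse bound on $B_r\times B_r$. The iteration runs with $\nu(B_r)\leq\delta r^n$ and $\int_{B_r}v\leq\delta r^{n+2}$, and with $L^q$ in place of $L^2$, where $1<q<n/(n-2)$.
\end{rem}

\subsection{Proof of Theorem~\ref{T2}}

Fix an open disk $B\supseteq A$. Near a point of $\partial U\cap B$, the set $B\setminus K$ coincides with a bounded Lipschitz domain $\Omega$. For a cutoff $\zeta$ supported near that point, $\zeta h_B\in H^1_0(\Omega)$ and $\Delta(\zeta h_B)\in L^2(\Omega)$. By a theorem of Ne\v cas \cite[Theorem~4.24]{M}, such a function has a normal derivative in $L^2(\partial\Omega)$. By \eqref{e.h} and Green's formula, $\omega_B$ has a density in $L^2_{\mathrm{loc}}(\partial U\cap B)$. Now (a) follows from \eqref{e.two}.

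For (b), we may assume that $\alpha<1$. Now $h_B$ is $C^{1,\alpha}$ up to $\partial U\cap B$ \cite[Corollary~8.36]{GT}, so $g$ is bounded. Cover its compact support by finitely many arcs $\gamma((-1,1))$, where $\gamma:[-3,3]\to\partial U$ is $C^{1,\alpha}$ and bi-Lipschitz. For one such arc, set
\[
J:=(-2,2),\qquad k:=(g\circ\gamma)\,|\gamma'|\,\ind_{[-3,3]},\qquad\widetilde k(t):=\frac1\pi\,\mathrm{p.v.}\!\int\frac{k(s)}{t-s}\,ds .
\]
Throughout, $d:=|t-t'|\leq\frac14$.

\smallskip
\emph{Step 1: an equation on the line.} Up to a function in $C^{1,\alpha}(\overline J)$, $u(\gamma(t))$ equals
\[
-\int\log|t-s|\,k(s)\,ds-\int\log\left|\frac{\gamma(t)-\gamma(s)}{t-s}\right|k(s)\,ds .
\]
So $u\circ\gamma$ is absolutely continuous on $J$, with derivative $\pi(f-\widetilde k)$. Here $\pi f$ differs by a $C^{0,\alpha}$ function from $-\operatorname{Re}\int M(t,s)k(s)\,ds$, where
\[
M(t,s):=\frac{\gamma'(t)}{\gamma(t)-\gamma(s)}-\frac1{t-s}=O(|t-s|^{\alpha-1}).
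\]
For $|t-s|\geq2d$ we have
\begin{align*}
M(t',s)-M(t,s)&=\frac{\gamma'(t')-\gamma'(t)}{\gamma(t')-\gamma(s)}+\int_t^{t'}\left(\frac1{(y-s)^2}-\frac{\gamma'(t)\gamma'(y)}{(\gamma(y)-\gamma(s))^2}\right)dy\\
&=\frac{\gamma'(t')-\gamma'(t)}{\gamma'(t)(t-s)}+O\big(d^\alpha|t-s|^{\alpha-1}+d\,|t-s|^{\alpha-2}\big).
\end{align*}
Therefore, for $t,t'\in J$,
\begin{equation}\label{e.f}
|f(t')-f(t)|\leq Cd^\alpha\left(1+\left|\int_{|s-t|>2d}\frac{k(s)}{t-s}\,ds\right|\right).
\end{equation}
In particular, $f\in C^{0,\alpha/2}(\overline J)$. Since $u\circ\gamma$ vanishes a.e.\ on $J\cap\{k>0\}$, so does its derivative. If we set $f:=\widetilde k$ outside $J$, we obtain
\begin{equation}\label{e.compl}
k\,(\widetilde k-f)=0\quad\text{a.e.\ on }\R .
\end{equation}

\emph{Step 2: a first H\"older bound.} Let $q:=(\widetilde k-f)^2-k^2$. By \eqref{e.compl}, $k=\sqrt{q^-}$ and $|\widetilde k-f|=\sqrt{q^+}$. Cotlar's identity $\widetilde k^2-k^2=2(k\widetilde k)^\sim$ and \eqref{e.compl} give
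\begin{equation}\label{e.q}
q(t)=f(t)^2-\frac2\pi\int\frac{f(t)-f(s)}{t-s}\,k(s)\,ds .
\end{equation}
Splitting the integral at $|s-t|=2d$, we see that the right side has modulus of continuity $Cd^{\alpha/2}\log(1/d)$ on $[-1,1]$. This applies to every arc, so $g\in C^{0,\alpha/6}(\partial U)$. The truncated integrals in \eqref{e.f} are then bounded. Hence $f\in C^{0,\alpha}(\overline J)$, and \eqref{e.compl} and \eqref{e.q} hold at every point of $J$.

\smallskip
\emph{Step 3: improvement of the exponent.} Suppose that $N_\beta:=1+\|g\|_{C^{0,\beta}(\partial U)}$ is finite for some $\beta\in[\alpha/6,\alpha]$ with $\alpha+\beta\neq1$. We claim that
\begin{equation}\label{e.boot}
N_{\beta'}\leq C\left(\frac{N_\beta}{|1-\alpha-\beta|}\right)^{1/2},\qquad\beta':=\tfrac12\min\{\alpha+\beta,1\},
\end{equation}
with $C$ independent of $\beta$.

Fix $t,t'\in[-1,1]$. Let $f_t:=f-f(t)$ and $m:=\max\{|q(t)|,|q(t')|\}^{1/2}$. By \eqref{e.q},
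\[
q(t')-q(t)=2\big(\widetilde{kf_t}(t')-\widetilde{kf_t}(t)\big)-2f_t(t')\,(\widetilde k-f)(t')-f_t(t')^2 .
\]
The last two terms are $O(md^\alpha+d^{2\alpha})$. For the first, write
\[
kf_t=k(t)f_t\ind_J+kf_t\ind_{\R\setminus J}+e,\qquad e:=(k-k(t))f_t\ind_J .
\]
The Hilbert transform preserves $C^{0,\alpha}$ locally and $k(t)\leq m$, so the first two pieces contribute $O(md^\alpha+d)$. The third satisfies $|e(s)|\leq CN_\beta|s-t|^{\alpha+\beta}$. For $|s-t|<2d$ it also satisfies $|e(s)-e(t')|\leq CN_\beta d^\alpha|s-t'|^\beta$. Splitting again at $|s-t|=2d$, we get
\[
|\widetilde e(t')-\widetilde e(t)|\leq CN_\beta\left(d^{\alpha+\beta}+d\int_{2d}^3r^{\alpha+\beta-2}\,dr\right).
\]
Altogether,
\[
|q(t')-q(t)|\leq C(md^\alpha+\ell^2),\qquad\ell:=\left(\frac{N_\beta}{|1-\alpha-\beta|}\right)^{1/2}d^{\beta'}.
\]
Since $k=\sqrt{q^-}$, we have both $|k(t')-k(t)|\leq m$ and $m\,|k(t')-k(t)|\leq|q(t')-q(t)|$. We use the first bound if $m\leq\ell$, and the second otherwise. In either case $|k(t')-k(t)|\leq C(d^\alpha+\ell)$. As $\beta'\leq\alpha$, this proves \eqref{e.boot}.

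\smallskip
We now iterate \eqref{e.boot} from $\beta_0=\alpha/6$. If $\alpha>\frac12$, we reach the exponent $\frac12$ in finitely many steps, lowering $\beta$ slightly should $\alpha+\beta=1$ occur. If $\alpha\leq\frac12$, the exponents satisfy $\alpha-\beta_j=2^{-j}(\alpha-\beta_0)$. For $\alpha<\frac12$ the numbers $N_{\beta_j}$ remain bounded, so $g\in C^{0,\alpha}$. For $\alpha=\frac12$ the numbers $2^{-j}N_{\beta_j}$ remain bounded, and at distance $r$ we choose $2^j$ comparable to $\log(1/r)$. \qed

\subsection{Proof of Theorem~\ref{T3}}\label{s.T3}

The eigenvalues have joint density $\mathcal Z_N^{-1}e^{-\mathcal W_N}$, where
\[
\mathcal W_N:=-\sum_{i\neq j}\log|z_i-z_j|+N\sum_i|z_i|^2,\qquad N^{-2}\log\mathcal Z_N\to-\I[\mu_0].
\]
They form a determinantal process of intensity at most $N/\pi$. By Hadamard's inequality, the $j$-point correlation function is at most $(N/\pi)^j$.

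The first lemma says that sets of small capacity are negligible at speed $N^2$. It is closely related to Berman's deviation inequalities for $H^1$ test functions~\cite{Be}. We include an elementary proof.

\begin{lem}\label{l.small}
For all $\delta,M>0$ there is $\ep>0$ such that every open set $O$ with $\SCap(O)<\ep$ satisfies $\P[\mu_N(O)\geq\delta]\leq2e^{-MN^2}$ for large $N$.
\end{lem}

\begin{proof}
Take $\phi\geq\ind_O$ with $\|\phi\|_{H^1}^2<\ep\leq1$. Put $L:=2M/\delta$ and $\eta:=e^{-LN}$. Let $\phi^\eta$ and $\mu_N^\eta$ be the convolutions of $\phi$ and $\mu_N$ with the uniform probability measure on $B_\eta$. Since $\|\phi-\phi^\eta\|_{L^2}\leq\eta$, the set $E:=O\cap\{\phi^\eta<\frac12\}$ has area at most $4\eta^2$. For large $N$, the correlation bound gives
\[
\P[\mu_N(E)\geq\delta/2]\leq(4N\eta^2/\pi)^{\delta N/2}\leq e^{-MN^2}.
\]
If $\mu_N(O)\geq\delta$ and $\mu_N(E)<\delta/2$, then $\int\phi\,d\mu_N^\eta=\int\phi^\eta\,d\mu_N\geq\delta/4$. By Lemma~\ref{l.usc}, this implies $\I[\mu_N^\eta]\geq c\delta^2/\ep$. On the other hand, superharmonicity of the kernel gives
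\[
N^2\,\I[\mu_N^\eta]\leq\mathcal W_N+N\big(\log\tfrac1\eta+\tfrac14\big)+\tfrac12N^2\eta^2\leq\mathcal W_N+(L+1)N^2 .
\]
So $\mathcal W_N\geq\Lambda N^2$, with $\Lambda:=c\delta^2/\ep-L-1$. From $\mathcal W_N\geq N\sum_i(\frac12|z_i|^2-2)$ we get $\E\,e^{\mathcal W_N/2}\leq e^{CN^2}$. The last event thus has probability at most $e^{(C-\Lambda/2)N^2}$, and it remains to take $\ep$ small.
\end{proof}

\begin{lem}\label{l.dense}
Let $\nu$ be a probability measure of finite energy, carried by $b(U^1)$ and with compact support in an open disk $B$. Then $\nu$ is a limit in $H^{-1}$ of bounded probability densities vanishing outside $U\cap B$.
\end{lem}

\begin{proof}
These densities form a nonempty convex set. If the claim fails, the Hahn--Banach theorem gives $\phi\in H^1$ with $\int\phi\,d\nu<m:=\operatorname{ess\,inf}_{U\cap B}\phi$. We have $\phi\geq m$ at every Lebesgue point of $\phi$ in $U^1\cap B$, hence q.e.\ on that set. By fine continuity, $\phi\geq m$ q.e.\ on $b(U^1)\cap B$, and so $\nu$-a.e. This is a contradiction.
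\end{proof}

We begin the proof of the theorem with the lower bound. Write $\muh=p\nu_1+(1-p)\nu_2$, where $\nu_1:=\muh|_K/\muh(K)$ and $\nu_2$ is a compactly supported probability measure of finite energy. Apply Lemma~\ref{l.dense} to $\nu_1$, and to $\nu_2$ with $\C$ in place of $U$. On measures supported in a fixed disk, $\I$ is continuous for the $H^{-1}$ norm. We thus obtain bounded, compactly supported probability densities $f_1,f_2$, with $f_1=0$ off $U$, such that $\I[pf_1+(1-p)f_2]$ is arbitrarily close to $\I[\muh]$.

Let $n:=\lceil pN\rceil$. The density $F:=f_1^{\otimes n}\otimes f_2^{\otimes(N-n)}$ is carried by $\{\mu_N(U)\geq p\}$. By Jensen's inequality,
\[
\log\int_{\{\mu_N(U)\geq p\}}e^{-\mathcal W_N}\geq-\int(\mathcal W_N+\log F)\,F=-N^2\,\I[pf_1+(1-p)f_2]+O(N).
\]
Hence
\begin{equation}\label{e.low}
\liminf_{N\to\infty}N^{-2}\log\P[\mu_N(U)\geq p]\geq\I[\mu_0]-\I[\muh].
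\end{equation}

For the upper bound, note that $U^1\subseteq K$, so that $\mu_N(U)\leq\mu_N(K)$ almost surely. Let $\mathcal F\subseteq\mathcal P(\C)$ be closed. Given $\delta$ and $M$, choose $O$ as in Lemma~\ref{l.small} with $K\setminus O$ closed. The set $\{\mu\in\mathcal F:\mu(K\setminus O)\geq p-\delta\}$ is closed, so the upper bound of~\cite{HP} yields
\[
\limsup_{N\to\infty}N^{-2}\log\P[\mu_N(U)\geq p,\ \mu_N\in\mathcal F]\leq\max\Big\{-M,\ \I[\mu_0]-\inf_{\mu\in\mathcal F,\ \mu(K)\geq p-\delta}\I[\mu]\Big\}.
\]
Let $M\to\infty$ and $\delta\to0$. By Lemma~\ref{l.usc} and the compactness of sublevel sets, the right side tends to $\I[\mu_0]-\inf_{\mathcal F\cap\mathcal C}\I$, and this infimum is attained if it is finite. It equals $\I[\muh]$ when $\mathcal F=\mathcal P(\C)$, and is strictly larger when $\muh\notin\mathcal F$. Together with \eqref{e.low}, this proves both assertions. \qed

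\section{Examples: sharpness of the results}\label{s.ex}

\subsection*{The gap can close}
Let $\lambda>1$, and let $U$ be the union of the disks with centers $2^{-n}$ and radii $\exp(-\lambda^n)$, for $n\geq n_0$ large. Take $K=b(\overline U)$. The set function $1/\log(1/\lcap)$ is monotone and countably subadditive on subsets of $B_{1/2}$. It follows that $\Theta(0,r)$ is comparable to $(\lambda/4)^n$ when $r$ is comparable to $2^{-n}$. By Wiener's test, $K$ is thin at the origin for every $\lambda>1$. By Theorem~\ref{T1}(ii), there is nevertheless a gap for every $p$ if $\lambda<4$. If $\lambda\geq4$ and $p$ is close to $\mu_0(K)$, the support of $\muh|_Z$ touches $\partial U$ at the origin.

\subsection*{The exceptional cases occur for smooth sets}
Let $\sigma$ be the uniform probability measure on $\partial B_{1/2}$. For $U=\{|x|>\frac12\}$ and $p=1$, Lemma~\ref{l.EL} gives $\muh=\mu_0|_U+\frac14\sigma$, as in~\cite{AR}. The unit circle lies in $\overline{U\cap D}$, but it meets neither the interior of $\supp\muh$ nor $\supp\muh_S$. So there is no strict expansion.

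Next, let $U=B_{1/2}\cup B_1(10)$ and $\frac14<p<1$. The minimizer for $\overline B_{1/2}$ alone is
\[
\mu_0|_{B_{1/2}}+(p-\tfrac14)\,\sigma+\mu_0|_{\{|x|\geq\sqrt p\}},
\]
see~\cite{ATW}, and it has $\tau=\int_{1/2}^{\sqrt p}(p/r-r)\,dr\leq\log2$. On $\overline{B_1(10)}$ we have $v=u_0>\log2$, so by Lemma~\ref{l.EL} it is also the minimizer for $\overline U$. Thus there is no strict contraction, although $U\not\subseteq D$. Both sets satisfy the hypotheses of \cite[Theorem~1]{ASZ}.

\subsection*{The singular part need not have a density}
Let $U$ be a von Koch snowflake with $\overline U\subseteq D$. The harmonic measure of its exterior is carried by a set of zero length \cite[Chapter~VI]{GM}. By \eqref{e.two}, $\muh_S$ is nonzero and is carried by such a set. It is therefore not of the form $g\,d\mathcal H^1$.

\subsection*{The exponents in Theorem~\ref{T2} are optimal}
Let $U$ be a triangle with $\overline U\subseteq D$ and a vertex at the origin, where the complement has opening $\vartheta\in(\pi,2\pi)$. Near the vertex, $h_D$ dominates a multiple of a Green function of the exterior sector, and hence a multiple of $r^{\pi/\vartheta}\sin(\pi\theta/\vartheta)$. Lemma~\ref{l.harm} gives $g(x)\geq c|x|^{\pi/\vartheta-1}$ near the origin. So $g\notin L^q$ for $q=\vartheta/(\vartheta-\pi)$, and this exponent tends to $2$ as $\vartheta\to2\pi$.

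Now let $\partial U$ be $C^{1,\alpha}$, and suppose that $g$ is $C^{0,\beta}$ near $x\in\partial U\cap D$, with $\alpha<\beta<1$. Near $x$ we have $u=0$ in $\overline U$, while $u<0$ and $\Delta u=2$ outside $\overline U$. On the outer side, $P:=\partial_1u-i\partial_2u$ is continuous up to $\partial U$, where $|P|=2\pi g>0$ by Hopf's lemma. Since $\bar\partial\log P=1/P$ is bounded near $x$, $\log P$ is there the sum of a holomorphic function and a $C^{0,\beta}$ function. Its real part is $C^{0,\beta}$ on $\partial U$. By the theorems of Kellogg and Privalov \cite[Chapter~II]{GM}, so is its imaginary part, which gives the direction of the normal. Hence $\partial U$ is $C^{1,\beta}$ near $x$. The exponent $\alpha$ therefore cannot be improved.

Finally, let $U=\{\operatorname{Re}x<-a\}$ with $a\geq\sqrt2$, and let $p=1$. By \cite[Proposition~3.1]{ASZ}, see also~\cite{FIT}, $g$ is the semicircle density $\pi^{-1}\sqrt{(2-y^2)^+}$. So the exponent $\frac12$ cannot be improved even for a flat boundary.

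\end{document}
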